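\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}

\title{On a short proof of the lower bound for the spectral norm
of Wigner random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of P\'ech\'e and
Soshnikov that an $N\times N$ Wigner matrix with bounded centered entries of
variance $\sigma^2$, not necessarily symmetrically distributed, has spectral
norm at least $2\sigma-o(N^{-6/11+\varepsilon})$ with probability tending
to $1$. The proof uses the resolvent at real points, and requires neither path
counting nor a local semicircle law. It needs only bounded fourth moments and
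gives the exponent $4/7$ in place of $6/11$.
\end{abstract}

\section{Introduction}

The study of large symmetric matrices with independent entries began with
Wigner's work on the spectra of heavy nuclei \cite{Wig}. His semicircle law
describes the bulk of the eigenvalues. A finer question, which arises in
combinatorics, statistics and mathematical physics, is how close the extreme
eigenvalues come to the endpoints of the semicircle.

We consider real symmetric matrices
$$A_N=\frac1{\sqrt N}\,(a_{ij})_{i,j=1}^N,$$
whose entries $a_{ij}$, $i\le j$, are independent and satisfy
\begin{equation}\label{hyp}
\E a_{ij}=0,\quad \E a_{ij}^4\le K\sigma^4\quad(i\le j),
\qquad \E a_{ij}^2=\sigma^2\quad(i<j).
\end{equation}
Here $\sigma>0$ and $K\ge2$ do not depend on $N$. The entries may have
different distributions, and their third moments need not vanish. If
$|a_{ij}|\le C$, one can take $K=\max(2,C^4/\sigma^4)$.

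We write $\|A_N\|$ for the spectral norm. For i.i.d.\ bounded entries,
P\'ech\'e and Soshnikov \cite[Theorem 1.1]{PS2} proved that, for every
$\varepsilon>0$,
\begin{equation}\label{lower}
\|A_N\|\ge2\sigma-o(N^{-6/11+\varepsilon})
\end{equation}
with probability tending to $1$. Our purpose is to give an elementary proof of
this theorem, in the following stronger form.

\begin{theo}\label{main}
Assume \eqref{hyp}, and let $t_N\to\infty$. Then
$$\P\big(\|A_N\|>2\sigma-t_NN^{-4/7}\big)\to1\qquad\text{as }N\to\infty.$$
\end{theo}

The choice $t_N=N^{2/77}$ gives $\|A_N\|>2\sigma-N^{-6/11}$, and hence
\eqref{lower}. For i.i.d.\ bounded entries, the opposite inequality
$\|A_N\|\le2\sigma+o(N^{-6/11+\varepsilon})$ holds with probability tending to
$1$ by an earlier theorem of the same authors \cite{PS1}. Quoting that upper
bound, as is done in \cite{PS2}, one recovers their two-sided statement.

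\begin{theo}\label{two}
Let the $a_{ij}$, $i\le j$, be i.i.d., centered and uniformly bounded, with
variance $\sigma^2$, and let $\varepsilon>0$. Then
$\|A_N\|=2\sigma+o(N^{-6/11+\varepsilon})$ with probability tending to $1$.
\end{theo}

\begin{remark}
The proof of Theorem \ref{main} uses nothing from \cite{PS1} or \cite{PS2}.
It yields the explicit estimate \eqref{tail} below, which shows for instance
that $\P(\|A_N\|\le2\sigma-N^{-6/11})\le\exp(-cN^{1/11})$ for large $N$,
with $c=c(K,\sigma)>0$.
\end{remark}

\begin{remark}\label{variants}
Theorem \ref{main} remains true for Hermitian matrices, with absolute second
and fourth moments in \eqref{hyp}. If the diagonal entries are uniformly
bounded, it also holds with the largest eigenvalue in place of the norm. Each
variant changes one line of the proof; see the end of Section 2.
\end{remark}

The semicircle law by itself gives $\|A_N\|\ge2\sigma-o(1)$. Upper bounds with
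a polynomial rate were obtained by F\"uredi and Koml\'os \cite{FK}, by Vu
\cite{Vu}, and in \cite{PS1}, by counting the closed paths that contribute to
$\E\Tr A_N^{2s}$ when $s$ is a power of $N$. The proof of \eqref{lower} in
\cite{PS2} starts from the asymptotics of this expectation for
$s=O(N^{6/11-\varepsilon})$, established in \cite{PS1}. It then extends the
combinatorial analysis to pairs of paths in order to bound the variance of the
trace.

The true scale of $\|A_N\|-2\sigma$ is $N^{-2/3}$, so the exponent $4/7$ is not
optimal. The limiting law on this scale was found by Tracy and Widom \cite{TW}
for Gaussian entries, and extended by Soshnikov \cite{So} to symmetric
sub-Gaussian distributions. Without symmetry, the rigidity theorem of
Erd\H{o}s, Yau and Yin \cite{EYY} gives
$\|A_N\|=2\sigma+O(N^{-2/3+\varepsilon})$ with high probability for entries
with subexponential tails. Lee and Yin \cite{LY} showed that, for i.i.d.\
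entries, the Tracy--Widom limit holds exactly when
$s^4\,\P(|a_{12}|\ge s)\to0$, and Erd\H{o}s and Xu \cite{EX} estimated the
tails. Each of these three papers implies \eqref{lower}. All three rest on the
strong local semicircle law, whose usual proof combines large deviation
bounds, a stability analysis, a bootstrap in the spectral parameter, and
fluctuation averaging; see \cite{BK}. What the present note contributes is a
proof that needs none of these steps.

The idea is as follows. Let $\sigma=1$. To the right of the spectrum,
$m=N^{-1}\Tr(x-A_N)^{-1}$ is positive, and the Schur complement formula
suggests that $m+1/m\approx x$. This equation has no positive solution when
$x<2$. Hence conditioning on the event that the norm is noticeably less than
$2$ must bias some row of the matrix. Such a bias is possible only if deleting
that row and its column makes the event more likely by a definite factor. We
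can delete many rows in turn, and a probability cannot exceed $1$, so the
original event was unlikely.

Several ingredients are borrowed. The identities and the variance computation
in Section 2 are standard in the Stieltjes transform method \cite{BS,BK}. The
trace of the resolvent at a real point is the barrier function of Batson,
Spielman and Srivastava \cite{BSS}. Srivastava and Vershynin \cite{SV} and
Chafa\"{\i} and Tikhomirov \cite{CT} used it to confine the spectrum of a
sample covariance matrix, adding one vector at a time. These are the closest
arguments that we know of, although we need a bound in the opposite direction.
Finally, detecting spectrum through the blow-up of a Riccati equation goes
back to Sturm's oscillation theory, and was used at the edge of the spectrum
of random matrices by Ram\'{\i}rez, Rider and Vir\'ag \cite{RRV}.

Section 2 collects the facts about the resolvent that we need. In Section 3 we
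estimate the effect of deleting one row and prove Theorem \ref{main}.

\section{Preliminary estimates}

By scaling, we take $\sigma=1$. Fix a number $\kappa$ with
\begin{equation}\label{kappa}
0<\kappa\le1/4,\qquad N\kappa^{3/2}\ge144.
\end{equation}
Let $H$ be the principal submatrix of $A_N$ on a non-random set of
$n\ge(1-\kappa)N$ indices; in particular $n\ge N/2$. Below, $i,j,k$ range over
this set. Let $H^{(i)}$ be $H$ with row and column $i$ deleted, and put
$$\Omega=\{\|H\|\le2-6\kappa\},\qquad
\Omega_i=\{\|H^{(i)}\|\le2-6\kappa\}.$$
Note that $\Omega\subset\Omega_i$. For $x$ in the interval
$I=[2-5\kappa,\,2-4\kappa]$, define
$$G=(x-H)^{-1}\ \text{ on }\Omega,\qquad
G^{(i)}=(x-H^{(i)})^{-1}\ \text{ on }\Omega_i.$$
On $\Omega$, the eigenvalues of $x-H$ lie in $[\kappa,4]$. Thus $G$ is
positive definite, and
\begin{equation}\label{apriori}
\|G\|\le1/\kappa,\qquad G_{ii}\ge1/4.
\end{equation}

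Let $h_i$ be column $i$ of $H$ without its diagonal entry. Set
$$Z_i=H_{ii}+h_i^TG^{(i)}h_i-\frac1N\Tr G^{(i)}\quad\text{on }\Omega_i,$$
and $Z_i=0$ elsewhere. On $\Omega$, the Schur complement formula reads
\begin{equation}\label{schur}
\frac1{G_{ii}}=x-H_{ii}-h_i^TG^{(i)}h_i=x-\frac1N\Tr G^{(i)}-Z_i.
\end{equation}
Taking the logarithmic derivative in $x$ of
$G_{ii}=\det(x-H^{(i)})/\det(x-H)$, we find
$\Tr G-\Tr G^{(i)}=(G^2)_{ii}/G_{ii}\le4(G^2)_{ii}$. Therefore
\begin{equation}\label{pointwise}
\frac1{G_{ii}}+\frac1N\Tr G-x\le\frac4N(G^2)_{ii}-Z_i
\qquad\text{on }\Omega.
\end{equation}

Next, let $\E_i$ denote conditional expectation given $H^{(i)}$, and put
$V_i=\E_iZ_i^2$. On $\Omega_i$ we have, with $j,k\ne i$,
\begin{equation}\label{expand}
Z_i=\frac{a_{ii}}{\sqrt N}+\frac1N\sum_jG^{(i)}_{jj}(a_{ij}^2-1)
+\frac2N\sum_{j<k}G^{(i)}_{jk}a_{ij}a_{ik}.
\end{equation}
Row $i$ is independent of $H^{(i)}$, so under $\E_i$ the summands are centered
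and pairwise uncorrelated. Since $K\ge2$, this gives $\E_iZ_i=0$ and
$V_i\le K/N+KN^{-2}\Tr(G^{(i)})^2$ on $\Omega_i$. On the smaller event
$\Omega$, the interlacing of the eigenvalues of $H^{(i)}$ and $H$ gives
$\Tr(G^{(i)})^2\le\Tr G^2$, while \eqref{apriori} gives
$\Tr G^2\ge\sum_jG_{jj}^2\ge N/32$. We conclude that
\begin{equation}\label{var}
\E_iZ_i=0\ \text{ everywhere},\qquad
V_i\le\frac{33K}{N^2}\Tr G^2\ \text{ on }\Omega.
\end{equation}

Here are the changes needed for Remark \ref{variants}. In the Hermitian case,
$h_i^T$ becomes $h_i^*$, and the terms of the last sum in \eqref{expand} become
$\mathrm{Re}\,(G^{(i)}_{jk}a_{ij}\overline{a_{ik}})$. They remain centered and
uncorrelated, with variance at most $|G^{(i)}_{jk}|^2$, so \eqref{var} is
unchanged. If $\Omega$ and $\Omega_i$ are defined by the largest eigenvalue
instead of the norm, only the bound $G_{ii}\ge1/4$ needs a new justification.
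For a bounded diagonal and large $N$, \eqref{schur} gives
$1/G_{ii}\le x-H_{ii}\le4$.

\section{Deletion of a Row}

Theorem \ref{main} rests on the following comparison between $H$ and its
minors.

\begin{prop}\label{delete}
In the setting of Section 2, there is a non-random index $i$ such that
$$\P(\Omega_i)\ge\Big(1+\frac{N\kappa^{5/2}}{162K}\Big)\P(\Omega).$$
\end{prop}

We may assume that $\P(\Omega)>0$. Write $\E_\Omega$ for expectation
conditioned on $\Omega$, and put
$$q=\max_i\frac{\P(\Omega_i)}{\P(\Omega)}-1,\qquad
\rho=\sqrt{\frac nN},\qquad f(x)=\frac1N\E_\Omega\Tr G.$$
By \eqref{apriori}, $f$ is a smooth function on $I$ with values in
$(0,1/\kappa]$, and $f'=-N^{-1}\E_\Omega\Tr G^2<0$. The key step is a
differential inequality for $f$.

\begin{lemma}\label{riccati}
For every $x\in I$,
\begin{equation}\label{ode}
f+\frac{\rho^2}f-x\le\frac{8|f'|}N+6\sqrt{\frac{Kq|f'|}N}.
\end{equation}
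\end{lemma}

We postpone its proof to Subsection 3.1 and first deduce Proposition
\ref{delete}. Since $\rho\ge1-\kappa$ and $x\le2-4\kappa$, the left side of
\eqref{ode} is
$$\frac{(f-\rho)^2}f+2\rho-x\ge\frac{(f-\rho)^2}f+2\kappa.$$
The last term on the right side is at most $\kappa+9Kq|f'|/(N\kappa)$, because
$6\sqrt{ab}\le a+9b$. Hence
$$\kappa+\frac{(f-\rho)^2}f\le\Big(8+\frac{9Kq}\kappa\Big)\frac{|f'|}N.$$
Divide by the left side and integrate over $I$, which has length $\kappa$.
As $f$ is monotone, the substitution $u=f(x)$ gives
$$N\kappa\le\Big(8+\frac{9Kq}\kappa\Big)
\int_0^{1/\kappa}\frac{du}{\kappa+(u-\rho)^2/u}.$$
The quantity $(u-\rho)^2/u$ is at least $(u-\rho)^2/2$ for $u\le2$, and at
least $u/4$ for $u\ge2$. So the integral is at most
$$\int_{-\infty}^\infty\frac{dv}{\kappa+v^2/2}+\int_2^{1/\kappa}\frac{4\,du}u
\le\frac{\pi\sqrt2}{\sqrt\kappa}+4\log\frac1\kappa\le\frac9{\sqrt\kappa}.$$
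It follows that $N\kappa^{3/2}\le72+81Kq/\kappa$. By \eqref{kappa} we have
$72\le N\kappa^{3/2}/2$, and thus $q\ge N\kappa^{5/2}/(162K)$. This is
Proposition \ref{delete}.

To obtain the theorem, start from $H=A_N$, delete the row and column provided
by the proposition, and repeat. The index sets remain non-random, and the
proposition applies for $n=N,N-1,\dots,N-\lfloor\kappa N\rfloor$, that is,
at least $\kappa N$ times. The last probability is at most $1$. Hence, for
every $\kappa$ satisfying \eqref{kappa},
\begin{equation}\label{tail}
\P\big(\|A_N\|\le2-6\kappa\big)
\le\Big(1+\frac{N\kappa^{5/2}}{162K}\Big)^{-\kappa N}
\le\frac{162K}{N^2\kappa^{7/2}},
\end{equation}
where the second step is Bernoulli's inequality (note that $\kappa N\ge1$).
Decreasing $t_N$ only strengthens the assertion of Theorem \ref{main}, so we
may suppose that $t_N\le\log N$. Then $\kappa=t_NN^{-4/7}/6$ satisfies
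\eqref{kappa} for large $N$, and the right side of \eqref{tail} equals
$162K(6/t_N)^{7/2}$, which tends to $0$.

\subsection{The proof of Lemma \ref{riccati}}

Apply $\E_\Omega$ to \eqref{pointwise} and average over the $n$ indices $i$.
Since the $G_{ii}$ are positive, Jensen's inequality gives
$$\frac1n\sum_i\E_\Omega\frac1{G_{ii}}
\ge\Big(\frac1n\sum_i\E_\Omega G_{ii}\Big)^{-1}=\frac{\rho^2}f.$$
Consequently,
\begin{equation}\label{averaged}
f+\frac{\rho^2}f-x\le\frac{4|f'|}n+\max_i|\E_\Omega Z_i|.
\end{equation}
The first term on the right is at most $8|f'|/N$.

It remains to bound the bias $\E_\Omega Z_i$. Let $r_i=\E_i1_\Omega$. The event
$\Omega_i$ contains $\Omega$ and is determined by $H^{(i)}$, so
$0\le r_i\le1_{\Omega_i}$ and
$$\E_i(1_\Omega-r_i)^2=r_i(1-r_i)=r_i(1_{\Omega_i}-r_i).$$
We use $\E_iZ_i=0$ and then apply the Cauchy--Schwarz inequality twice, first
for $\E_i$ and then for $\E$:
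$$\big|\E[Z_i1_\Omega]\big|=\big|\E[Z_i(1_\Omega-r_i)]\big|
\le\E\sqrt{V_i\,r_i\,(1_{\Omega_i}-r_i)}
\le\sqrt{\E[V_ir_i]\;\E[1_{\Omega_i}-r_i]}.$$
Since $V_i$ is a function of $H^{(i)}$, we have $\E[V_ir_i]=\E[V_i1_\Omega]$.
Moreover, $\E[1_{\Omega_i}-r_i]=\P(\Omega_i)-\P(\Omega)\le q\,\P(\Omega)$.
Dividing by $\P(\Omega)$ and using \eqref{var}, we obtain
$$|\E_\Omega Z_i|\le\sqrt{q\,\E_\Omega V_i}\le\sqrt{\frac{33Kq|f'|}N}.$$
Together with \eqref{averaged}, this gives \eqref{ode}. The lemma, and with it
Theorem \ref{main}, is proved. \qed

\end{document}
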